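# Optimal bounds for Green functions of Fuchsian groups in terms of the spectral gap

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $\Gamma$ be a cofinite Fuchsian group with spectral gap at least $\eta$. Bruin bounded the Green function of $\Gamma$, with its logarithmic singularity removed, by a quantity of order $\eta^{-5/4}$. We determine the best possible upper and lower bounds up to an additive constant. We do this for the subgroups of finite index in a fixed group, where the bounds have order $\eta^{-1/2}$, and for the class of all cofinite groups, where they have order $\eta^{-1}$. For subgroups of the modular group we give numerical bounds with optimal leading coefficients.

## 1. Introduction and statement of results

Let $\mathbf H$ be the upper half-plane, with its hyperbolic area measure $\mu$ and Laplace operator $\Delta=y^2(\partial_x^2+\partial_y^2)$. We write $u(z,w)$ for the hyperbolic cosine of the distance from $z$ to $w$. The Green function of $\mathbf H$ is $-L(u(z,w))$, where
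$$L(u)=\frac1{4\pi}\log\frac{u+1}{u-1}.$$

Let $\Gamma\subset\mathrm{PSL}_2(\mathbf R)$ be a cofinite Fuchsian group. We put $X=\Gamma\backslash\mathbf H$ and $V=V_\Gamma=\mu(X)$, and we let $\lambda_\Gamma$ be the infimum of the non-zero spectrum of $-\Delta$ on $X$. The Green function $\mathrm{gr}_\Gamma$ is the kernel of the operator on $L^2(X)$ that kills the constants and inverts $\Delta$ on their orthogonal complement. For $\delta>1$, the function
$$F_{\Gamma,\delta}(z,w)=\mathrm{gr}_\Gamma(z,w)+\sum_{\gamma\in\Gamma,\ u(z,\gamma w)\le\delta}\bigl(L(u(z,\gamma w))-L(\delta)\bigr)$$
extends continuously to $\mathbf H\times\mathbf H$.

Bruin [5, Theorem 1.1] (see also [6]) proved that $A\le F_{\Gamma,\delta}\le B$ above any compact subset of $\Gamma_0\backslash\mathbf H$, uniformly for all $\Gamma$ of finite index in a given group $\Gamma_0$ with $\lambda_\Gamma\ge\eta$. We find the best $A$ and $B$ up to a bounded error. They are governed by the invariant
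$$\kappa(\Gamma_0)=\frac1{\pi^2}\liminf_{(\Gamma_0:\Gamma)\to\infty}\lambda_\Gamma V_\Gamma^2.$$

**Theorem 1.1.** *Let $\Gamma_0$ be a cofinite Fuchsian group, let $Y_0\subset\Gamma_0\backslash\mathbf H$ be compact and non-empty, and let $\delta>1$. Let $A(\eta)$ and $B(\eta)$ be the infimum and supremum of $F_{\Gamma,\delta}(z,w)$ over all subgroups $\Gamma\subset\Gamma_0$ of finite index with $\lambda_\Gamma\ge\eta$ and all $z,w$ above $Y_0$. Then $\kappa=\kappa(\Gamma_0)$ is positive and finite, and as $\eta\to0$,*
$$A(\eta)=-\frac{\pi}{2\sqrt{\kappa\eta}}+O(1),\qquad B(\eta)=\frac{\pi}{6\sqrt{\kappa\eta}}+O(1).$$

Bruin deduces his theorem from a bound of order $\eta^{-5/4}$ for arbitrary cofinite groups [5, Theorem 4.1]. In that generality the answer is different.

**Theorem 1.2.** *Fix $\delta>1$ and a sufficiently small $\epsilon>0$. Let $A^*(\eta)$ and $B^*(\eta)$ be the infimum and supremum of $F_{\Gamma,\delta}(z,w)$ over all cofinite Fuchsian groups with $\lambda_\Gamma\ge\eta$ and all $z,w$ at which the injectivity radius is at least $\epsilon$. Then as $\eta\to0$,*
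$$A^*(\eta)=-\frac3{\pi\eta}-\frac6\pi\log\frac1\eta+O(1),\qquad B^*(\eta)=\frac3{2\pi\eta}+\frac3\pi\log\frac1\eta+O(1).$$

The inequalities behind both theorems hold at all points, including those near cusps and elliptic points (Theorem 3.2). For the modular group they take the following form.

**Theorem 1.3.** *We have $\kappa(\mathrm{PSL}_2(\mathbf Z))=4\pi/\sqrt3$. Let $\Gamma\subset\mathrm{PSL}_2(\mathbf Z)$ have finite index, and let $z,w$ be $\mathrm{PSL}_2(\mathbf Z)$-equivalent to points of the standard fundamental domain with imaginary part at most $2$. Then*
$$-\frac{3^{1/4}\sqrt\pi}{4\sqrt{\lambda_\Gamma}}-9.4\le F_{\Gamma,2}(z,w)\le\frac{3^{1/4}\sqrt\pi}{12\sqrt{\lambda_\Gamma}}+4.7.$$
*If $\Gamma$ is a congruence subgroup, then $-10.6\le F_{\Gamma,2}(z,w)\le5.1$.*

*Remark.* The groups in [5] lie in $\mathrm{SL}_2(\mathbf R)$, and the function studied there is twice ours when $-1\in\Gamma$. In that normalisation, $-21.2$ and $10.2$ replace the constants $-2.87\cdot10^4$ and $1.51\cdot10^4$ of [5, Theorem 4.2]. We do not claim that our additive constants are optimal.

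Section 2 collects the tools. In Section 3 we reduce the estimation of $\mathrm{gr}_\Gamma$ to a problem about measures on an interval, which is solved in the appendix, and we treat the modular group. Theorem 1.1 is proved in Section 4 by cutting and pasting coverings, and Theorem 1.2 is proved in Section 5.

Let us compare these results with earlier work. Jorgenson and Kramer [10] used the heat kernel to bound Green functions of compact surfaces, and Aryasomayajula [3] extended their method to orbifolds of finite area. For coverings of a fixed surface, this method gives bounds of order $1+\lambda_\Gamma^{-1}$. For regular graphs, the exponent $1/2$ appears in the hitting time estimate of Oliveira and Peres [14]. Lower bounds of order $V^{-2}$ for the first eigenvalue of thick surfaces are known; see [8] and its references. The determination of $\kappa$ is analogous to the Aldous–Fill problem for regular graphs [1, 16].

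Our use of level sets follows Maz'ya [13] and Talenti [15]. The isoperimetric inequalities are of the kind studied by Adams and Morgan [2], and gluing along expander graphs goes back to Buser [7] and Brooks [4]. For the first eigenvalue of a surface of fixed genus with a short separating geodesic, compare Große and Rupflin [9].

## 2. Tools

### 2.1. Dirichlet integrals

We regard $X$ as an orbifold, and call its cusps and elliptic points *special*. A function on $X$ is smooth if its lift to $\mathbf H$ is smooth. We write $D(\phi)=\int|\nabla\phi|^2d\mu$, and $\bar\phi$ for the mean of $\phi$. Then $\lambda_\Gamma^{-1}$ is the best constant $C$ in the Poincaré inequality
$$\|\phi-\bar\phi\|^2\le C\,D(\phi),$$
and it suffices to test this on smooth functions with compact support.

We use the following standard gluing principle [4, 7]. Suppose surfaces are glued from blocks along a family of expander graphs of bounded degree. Suppose that the areas of the blocks are bounded above and below, and that blocks and unions of two adjacent blocks satisfy a uniform Poincaré inequality. Then the surfaces satisfy a uniform Poincaré inequality. This follows by comparing $\phi$ with the function on the graph given by its means over the blocks.

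### 2.2. Mean values of the Green function

Fix $\delta=\cosh r>1$, and put $q_\delta=\log\frac{\delta+1}2$. Let $B_z\subset\mathbf H$ be the open disc of radius $r/2$ about $z$, and let $\nu_z$ be the image in $X$ of the normalised area measure on $B_z$. Its density is at most
$$M(z)=\frac1{\mu(B_z)}\max_{\tau\in\mathbf H}\#\{\gamma\in\Gamma:\gamma\tau\in B_z\}.$$
We put
$$M^*(z)=\max_{u(z,z')=\delta}M(z'),\qquad g(z,w)=\iint\mathrm{gr}_\Gamma\,d\nu_z\,d\nu_w.$$
Passing to a subgroup does not increase $M$ or $M^*$. The Cauchy–Schwarz inequality for $D$ gives
$$\Bigl(\int\phi\,d\nu_w-\bar\phi\Bigr)^2\le-g(w,w)\,D(\phi),\tag{2.1}$$
$$\Bigl(\int\phi\,d\nu_w-\int\phi\,d\nu_z\Bigr)^2\le\bigl(2g(z,w)-g(z,z)-g(w,w)\bigr)D(\phi).\tag{2.2}$$

**Lemma 2.1.** *We have*
$$g(z,w)\le F_{\Gamma,\delta}(z,w)\le\max_{u(z,z')=\delta}g(z',w)+2q_\delta/V.$$
*Moreover, with $C_\delta$ depending only on $\delta$,*
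$$F_{\Gamma,\delta}(z,w)\le g(z,w)+q_\delta/V+C_\delta\,\#\{\gamma\in\Gamma:u(z,\gamma w)\le\delta\}.$$

*Proof.* The function $(L(u(z,\cdot))-L(U))^+$ is the Dirichlet Green function of $-\Delta$ on the disc $u(z,\cdot)\le U$, with pole at the centre. Its integral is $q_U$. Green's formula therefore shows that

> the mean of $\mathrm{gr}_\Gamma(\cdot,w)$ over the circle $u(z,\cdot)=U$ equals $F_{\Gamma,U}(z,w)-q_U/V$.

This expression is symmetric in $z$ and $w$, so a radial average in $w$ can be replaced by the same average in $z$. Hence
$$g(z,w)=\int_1^\delta\bigl(F_{\Gamma,U}(z,w)-q_U/V\bigr)\,d\alpha(U),$$
where $\alpha$ is a probability measure with bounded density that depends only on $\delta$.

For $U\le\delta$ we have $\mathrm{gr}_\Gamma\le F_{\Gamma,U}\le F_{\Gamma,\delta}$. It follows that $g\le F_{\Gamma,\delta}$ and $\mathrm{gr}_\Gamma\le g+q_\delta/V$. Averaging the latter inequality over the circle $u(z,\cdot)=\delta$ completes the proof of the first claim. For the second, note that each $\gamma$ contributes at most $L(U)$ to $F_{\Gamma,\delta}-F_{\Gamma,U}$, and that $L$ is $\alpha$-integrable. ∎

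### 2.3. Isoperimetric inequalities

Let $\ell_\Gamma$ be the least translation length of a hyperbolic element of $\Gamma$. For $x\in[0,V]$ we write $x_*=\min\{x,V-x\}$.

A *small disc* is a closed disc in the compactification of $X$ that contains at most one special point. A simple closed curve avoiding the special points either bounds a unique small disc or represents a hyperbolic conjugacy class. In the second case we call the curve *hyperbolic*. Small discs with disjoint boundaries are nested or disjoint, because $X$ is not a sphere with at most two special points.

Let $E\subset X$ be an open set bounded by finitely many disjoint smooth simple closed curves avoiding the special points. Taking symmetric differences with the small discs bounded by these curves gives an open set $E'$ bounded by just the hyperbolic curves.

**Lemma 2.2.** *Let $E$ have area $x$ and boundary length $P$.*

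*(a) We have $|\mu(E')-x|\le P$. If no boundary curve is hyperbolic, then $P\ge x_*$.*

*(b) We have $P\ge\min\{x_*,\ell_\Gamma\}$.*

*(c) We have $P\ge\min\{x_*,\pi/3-x_*\}$.*

*Proof.* The area form has the primitives $(\cosh\varrho-1)\,d\theta$ in polar coordinates, $dx/y$ in the standard coordinates, and $\sinh\varrho\,dt$ in Fermi coordinates about a geodesic. Each has norm at most $1$. A small disc lifts to the quotient of $\mathbf H$ by a trivial, elliptic or parabolic cyclic group. By Stokes's theorem, its area is at most its boundary length. This gives (a), since $E'$ is empty or equal to $X$ if it has no boundary. Part (b) follows.

The third primitive is invariant under the half-turns about points of the geodesic. So a disc whose special points are two elliptic points of order $2$ also has area at most its boundary length, and we remove the curves bounding such discs in the same way.

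The remaining curves are isotopic, away from the special points, to simple closed geodesics that are pairwise disjoint or equal. Moving the curves to these geodesics produces a union $E''$ of components of the complement of the geodesics. By Stokes's theorem in the annular covering, each curve changes the area by at most its length. Thus $|\mu(E'')-x|\le P$.

By Gauss–Bonnet, an orientable hyperbolic orbifold with non-empty geodesic boundary has area at least $2\pi(1-\frac12-\frac13)=\pi/3$. Hence $\mu(E'')_*$ is either $0$ or at least $\pi/3$, which proves (c). ∎

### 2.4. Level sets

We call $f\colon X\to\mathbf R$ *admissible* if it is smooth, non-constant, and has a limit in $[-\infty,\infty]$ at each cusp. A value $t\in(\inf f,\sup f)$ is *regular* if it is neither a critical value nor one of these limits. The regular values form an open set of full measure. Their level sets are compact and avoid the elliptic points. Put
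$$m(t)=\mu\{f>t\},\qquad P(t)=\mathrm{length}\{f=t\},\qquad\Phi(t)=\int_{f=t}|\nabla f|.$$
The coarea formula and the Cauchy–Schwarz inequality give $-m'(t)\ge P(t)^2/\Phi(t)$.

Let $\rho_f$ be the image under $m$ of the measure $dt/\Phi(t)$. It is an absolutely continuous measure on $(0,V)$, carried by the points $m(t)$ with $t$ regular, and
$$\text{its density at }m(t)\text{ is at most }P(t)^{-2}.\tag{2.3}$$
We define
$$\sigma_f=(\rho_f-x_*^{-2}\,dx)^+.$$

**Definition.** The group $\Gamma$ has *property* $\mathrm R(k,c)$ if $\sigma_f(I)\le|I|/k+c$ for every admissible $f$ and every interval $I\subset(0,V)$.

By (2.3) and Lemma 2.2(b), every $\Gamma$ has property $\mathrm R(\ell_\Gamma^2,0)$.

**Lemma 2.3.** *If $K$ is Lipschitz on $[0,V]$ and $K(0)=K(V)=0$, then*
$$\lambda_\Gamma\int K^2\,d\rho_f\le\int_0^VK'(x)^2\,dx.$$

*Proof.* Let $T$ be a compact set of regular values. Let $\psi$ be a primitive of $\mathbf 1_T\,K(m)/\Phi$, and put $S=\int_TK(m)^2\,dt/\Phi$. Then $D(\psi\circ f)=S$. If $f^*$ is the decreasing rearrangement of $f$, Fubini's theorem gives
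$$S=\int K(m(t))\psi'(t)\,dt=\int_0^VK'(x)\,\psi(f^*(x))\,dx.$$
Since $\int K'=0$, we may subtract from $\psi\circ f^*$ its mean. The Poincaré inequality then gives $S\le\|K'\|\sqrt{S/\lambda_\Gamma}$. Now let $T$ exhaust the regular values. ∎

**Lemma 2.4.** *Suppose $\Gamma$ has property $\mathrm R(k,c)$, and put*
$$\Lambda(v)=\frac{4v^2}{\pi^2k}+cv+4.$$
*If $f$ is bounded and admissible and $\mu\{f>t\}\le v\le V/2$, then $\phi=(f-t)^+$ satisfies $\|\phi\|^2\le\Lambda(v)D(\phi)$. In particular, $\lambda_\Gamma^{-1}\le\Lambda(V/2)$.*

*Proof.* Put $K(x)=\int_0^x\phi^*$, so that $\|K'\|=\|\phi\|$. Then
$$\|\phi\|^2=\int_t^\infty K(m(s))\,ds\le D(\phi)^{1/2}\Bigl(\int_0^vK^2\,d\rho_f\Bigr)^{1/2}.$$
Since $K$ is increasing, property $\mathrm R(k,c)$ gives
$$\int_0^vK^2\,d\rho_f\le\frac1k\int_0^vK^2\,dx+cK(v)^2+\int_0^v\frac{K^2}{x^2}\,dx.$$
By the inequalities of Wirtinger, Cauchy–Schwarz and Hardy respectively, this is at most $\Lambda(v)\|\phi\|^2$. For the last claim, apply the first to $f$ and $-f$ at a median. ∎

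## 3. Explicit bounds

### 3.1. Reduction to an interval

For a measure $\sigma$ on $(0,V)$, put
$$J^-(\sigma)=\int\Bigl(1-\frac xV\Bigr)^2d\sigma,\qquad J^+(\sigma)=\int\frac xV\Bigl(1-\frac xV\Bigr)d\sigma.$$

**Proposition 3.1.** *Let $\nu,\nu'$ be probability measures on $X$ with smooth, compactly supported densities bounded by $1/a$ and $1/b$. Let $f=-\int\mathrm{gr}_\Gamma(\cdot,w)\,d\nu(w)$, and put $\sigma_f=0$ if $f=0$. Then*
$$-J^-(\sigma_f)-\frac2{\sqrt{ab}}\le\iint\mathrm{gr}_\Gamma\,d\nu\,d\nu'\le J^+(\sigma_f)+\frac1V\log\frac{V^2}{ab}.$$

*Proof.* Note that $a,b\le V$. We may assume $f\ne0$. In each cusp, $f=-V^{-1}\log y+O(1)$. So $f$ is admissible and the sets $\{f>t\}$ are relatively compact. Put
$$W_a(x)=\min\{x/a,1\}-x/V,$$
and observe that $0\le W_a(x)\le\min\{x/a,1\}(1-x/V)$. The divergence theorem gives
$$\Phi(t)=\nu\{f>t\}-m(t)/V\le W_a(m(t)).$$
Since $\bar f=0$, we have
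$$\iint\mathrm{gr}_\Gamma\,d\nu\,d\nu'=\int\bigl(m(t)/V-\nu'\{f>t\}\bigr)\,dt.$$
The integrand lies between $-W_b(m(t))$ and $W_b(V-m(t))$. Consequently
$$-\int W_aW_b\,d\rho_f\le\iint\mathrm{gr}_\Gamma\,d\nu\,d\nu'\le\int W_a(x)W_b(V-x)\,d\rho_f(x).$$

Now use $\rho_f\le\sigma_f+x_*^{-2}dx$. The measure $\sigma_f$ contributes at most $J^-(\sigma_f)$ and $J^+(\sigma_f)$ to the two integrals. As $(1-x/V)/x_*\le1/x$, the measure $x_*^{-2}dx$ contributes to the first integral at most
$$\int_0^\infty\min\{x/a,1\}\min\{x/b,1\}\,\frac{dx}{x^2}\le\frac2{\sqrt{ab}}.$$
In the second integral we use $W_b(V-x)\le x/V$. The range $x\le V/2$ then contributes at most
$$\frac1V\int_0^VW_a(x)\,\frac{dx}x=\frac1V\log\frac Va.$$
By symmetry, the range $x\ge V/2$ contributes at most $V^{-1}\log(V/b)$. ∎

### 3.2. Bounds on the Green function

Put
$$\Theta(\eta)=\frac3\pi\Bigl(\frac1\eta+2\log\frac1\eta+1\Bigr),$$
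$$E^-=2\sqrt{M(z)M(w)},\qquad E^+=\frac2V\log\Bigl(\frac{\delta+1}2\,V\sqrt{M^*(z)M(w)}\Bigr).$$

**Theorem 3.2.** *Let $\Gamma$ be a cofinite Fuchsian group, let $0<\eta\le\min\{\lambda_\Gamma,1/4\}$, and let $z,w\in\mathbf H$.*

*(a) We have*
$$-\Theta(\eta)-E^-\le F_{\Gamma,\delta}(z,w)\le\tfrac12\Theta(\eta)+E^+.$$

*(b) If $\Gamma$ has property $\mathrm R(k,c)$, for instance with $k=\ell_\Gamma^2$ and $c=0$, then*
$$-\frac\pi{2\sqrt{k\eta}}-c-E^-\le F_{\Gamma,\delta}(z,w)\le\frac\pi{6\sqrt{k\eta}}+\frac c2+E^+.$$
*In this case we also have*
$$-g(z,z)\le\frac V{3k}+c+2M(z).\tag{3.1}$$

*Proof.* By Lemma 2.3, every $\sigma_f$ satisfies the general hypothesis of Lemma A.1. By (2.3) and Lemma 2.2(c), it satisfies the hypothesis of part (a) of that lemma. Property $\mathrm R(k,c)$ is the hypothesis of part (b).

Insert the resulting bounds on $J^\pm(\sigma_f)$ in Proposition 3.1. The inequalities so obtained extend to the measures $\nu_z$, because convolution with a smooth radial approximate identity preserves upper bounds on densities. This bounds $g$, and Lemma 2.1 gives the bounds on $F_{\Gamma,\delta}$. ∎

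*Remark.* The point counting terms are added to the spectral terms here, whereas in [5] they are multiplied. When $z$ enters a cusp, $M^*(z)$ is comparable to the height $y$ of $z$. So $E^+=V^{-1}\log y+O(1)$, which is the true growth of $\mathrm{gr}_\Gamma$.

### 3.3. Example: subgroups of the modular group

Let $\Gamma_0=\mathrm{PSL}_2(\mathbf Z)$ and $k_0=4\pi/\sqrt3$, and let
$$h(z)=e^{\pi iz/3}\prod_{n\ge1}(1-e^{2\pi inz})^4.$$
It is classical that a primitive of $h$ maps each triangle of the Farey tessellation conformally onto a Euclidean equilateral triangle. The side length is $b=2\int_1^\infty h(iy)\,dy$. We call $b^{-1}|h(z)\,dz|$ the *flat metric*, and write $\mu_e$ for its area measure. It is $\Gamma_0$-invariant, and both $k_0\mu_e$ and $\mu$ give each triangle mass $\pi$.

**Lemma 3.3.** *Every subgroup of finite index in $\Gamma_0$ has property $\mathrm R(k_0,0.9)$.*

*Proof.* We first show that a closed curve representing a hyperbolic element $\gamma$ has flat length at least $1$. The axis of $\gamma$ crosses a $\gamma$-invariant strip of Farey triangles. The dual graph of the tessellation is a tree, so we can fold each triangle outside the strip onto its neighbour nearer to the strip, and repeat. This gives an equivariant retraction onto the strip that does not increase flat length.

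The quotient of the strip by $\langle\gamma\rangle$, with its vertices added, is a compact flat annulus. A shortest essential closed curve in it is straight away from the vertices. After a parallel displacement, we may assume that it meets a vertex. It then contains a straight segment between vertices. This unfolds to a non-zero vector of the unit triangular lattice, and so has length at least $1$.

Next we compare areas. The product formula gives $b\ge0.99\cdot\frac6\pi e^{-\pi/3}>0.66$. On the standard fundamental domain it gives
$$y^2|h|^2\le1.04\,y^2e^{-2\pi y/3}<0.13.$$
So the density $\beta=k_0y^2|h|^2/b^2$ of $k_0\mu_e$ with respect to $\mu$ lies in $[0,2.2]$.

Let $E\subset X$ be as in Lemma 2.2, and let $n$ be the function on $X_0=\Gamma_0\backslash\mathbf H$ that counts preimages in $E$. Its total variation is at most $P$. Since $X_0$ has no hyperbolic simple closed curves, Lemma 2.2(a) and the coarea formula give $\int|n-n_0|\,d\mu\le P$ for a median $n_0$. As $\int_{X_0}(\beta-1)\,d\mu=0$, we get
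$$|k_0\mu_e(E)-\mu(E)|=\Bigl|\int_{X_0}(n-n_0)(\beta-1)\,d\mu\Bigr|\le1.2\,P.\tag{3.2}$$

Now let $f$ be admissible. By (2.3), it suffices to consider intervals $I=[m(t),m(s)]$ where $s<t$ are regular and $P(s),P(t)\le\sqrt{k_0}$. Levels without a hyperbolic curve contribute nothing to $\sigma_f$, by Lemma 2.2(a). Every other level $\tau$ has flat length at least $1$. Since $\Phi$ is conformally invariant, such a level satisfies
$$1/\Phi(\tau)\le-\frac d{d\tau}\mu_e\{f>\tau\}.$$
Using (3.2), we conclude that
$$\sigma_f(I)\le\mu_e\{s<f\le t\}\le\frac{|I|}{k_0}+\frac{2.4}{\sqrt{k_0}}<\frac{|I|}{k_0}+0.9.\qquad∎$$

**Lemma 3.4.** *Let $\delta=2$, and let $z$ be a point of height $y$ in the standard fundamental domain. For every $\tau\in\mathbf H$, the number of $\gamma\in\Gamma_0$ with $\gamma\tau\in B_z$ is at most $6$ if $y\le2$, and at most $\lceil\sqrt2\,y\rceil$ if $y>2$.*

*Proof.* The disc $B_z$ lies above height $(\sqrt{3/2}-\sqrt{1/2})y>4/9$. Its horizontal chord at height $y'$ is open and has length at most $\sqrt2\min\{y,y'\}$.

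We may take $\tau$ in the fundamental domain. The elements with lower row $\pm(c,d)$ give a horizontal row of points with spacing $1$ and height $y_{c,d}=\Im\tau/|c\tau+d|^2$. Only the rows $(0,1)$, $(1,0)$ and $(1,\pm1)$ can have height above $4/9$, and the last three have height at most $1$. If $y>2$, only the first row can meet $B_z$, which proves the second claim.

Let $y\le2$. Since $y_{0,1}y_{1,0}\le1$, the first two rows contribute at most $2+2$ points if $y_{0,1}\le\sqrt2$, and at most $3+1$ otherwise. Furthermore,
$$y_{1,1}^{-1}+y_{1,-1}^{-1}=2(|\tau|^2+1)/\Im\tau\ge4>\sqrt2+9/4.$$
So if one of the rows $(1,\pm1)$ contributes two points, the other contributes none. ∎

*Proof of Theorem 1.3.* For $\delta=2$ we have $\mu(B_z)=2\pi(\sqrt{3/2}-1)>1.412$. A point at distance $r$ from $z$ is equivalent to a point of the fundamental domain of height at most $2(2+\sqrt3)$. Lemma 3.4 therefore gives $M(z),M(w)\le6/1.412$ and $M^*(z)\le11/1.412$. As $V\ge\pi/3$, we obtain
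$$E^-<8.5,\qquad E^+\le\frac2V\log(8.64\,V)<4.25.$$
The general inequalities now follow from Theorem 3.2(b) and Lemma 3.3. For congruence subgroups, we insert the bound $\lambda_\Gamma\ge975/4096$ of Kim and Sarnak [11, Appendix 2].

Lemmas 2.4 and 3.3 show that $\kappa(\Gamma_0)\ge k_0$. For the converse, let $\omega=e^{\pi i/3}$, and let $\zeta\colon\mathbf H\to\mathbf C$ develop the flat metric onto the triangular tiling with vertex set $\mathbf Z[\omega]$. This map is equivariant for a surjection $\Gamma_0\to\mathbf Z[\omega]\rtimes\langle\omega\rangle$. Let $\Gamma_n$ be the preimage of $(\mathbf Z+n\omega\mathbf Z)\rtimes\{\pm1\}$. Its quotient has hyperbolic area $V=\pi n$ and flat area $H=n\sqrt3/4$.

The function $\cos(\pi\Im\zeta/H)$ is $\Gamma_n$-invariant and has Dirichlet integral $\pi^2/(2H)$. It varies by $O(1/n)$ on each triangle, so its squared $L^2$-distance to the constants is $(1+o(1))V/2$. Thus
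$$\lambda_{\Gamma_n}V^2\le(1+o(1))\pi^2V/H=(1+o(1))\pi^2k_0.\qquad∎$$

## 4. Subgroups of a fixed group

Fix $\Gamma_0$, put $X_0=\Gamma_0\backslash\mathbf H$ and $\kappa=\kappa(\Gamma_0)$, and choose $z_0\in Y_0$. A *covering* means a finite connected orbifold covering of $X_0$. The letter $C$ denotes constants depending only on $\Gamma_0$, $\delta$ and $z_0$.

Lemma 2.4 gives $\kappa\ge\ell_{\Gamma_0}^2$. Some covering has positive genus, and its $n$-fold cyclic coverings dual to a non-separating curve have $\lambda_\Gamma=O(n^{-2})$. Hence $0<\kappa<\infty$.

### 4.1. Cutting and pasting

Choose a piecewise smooth triangulation of the compactification of $X_0$ with the special points among its vertices. We call the closed faces of the dual decomposition *cells*. We take the cells containing cusps so small that they meet no closed curve of length at most $2\sqrt\kappa$ representing a hyperbolic class.

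This decomposition lifts to every covering $X$. Three cells meet at each vertex, so every union of cells is a surface with boundary. A *piece* is a non-empty proper union of cells. Its *type* consists of the following data, up to isomorphism:

- its oriented boundary circles, viewed as closed edge paths in $X_0$;
- the partition of these circles given by the connected components of the piece.

There are finitely many types with a given number of boundary edges. Replacing a piece of $X$ by a piece of the same type, taken from any covering, produces another covering. Indeed, the maps to $X_0$ fit together along the boundary, and the partition ensures that the result is connected.

Let $f$ be admissible on $X$, and let $t$ be regular with $P(t)\le2\sqrt\kappa$. Put $E_t=\{f>t\}$, form $E_t'$ as in §2.3, and let $\Sigma_t=\partial E_t'$. Let $U_t^-$ be the union of the cells contained in $E_t'$, and $U_t^+$ the union of the cells meeting its closure.

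The set $\Sigma_t$ consists of at most $2\sqrt\kappa/\ell_{\Gamma_0}$ hyperbolic curves of bounded length. It therefore meets a bounded number of cells, none of which contains a cusp. These cells account for $U_t^+\setminus U_t^-$ and for all boundary edges of $U_t^\pm$. By Lemma 2.2(a), there are thus constants $N$ and $C_0$ such that $U_t^\pm$ has at most $N$ boundary edges and
$$|\mu(U_t^\pm)-m(t)|\le C_0.$$
We call $t$ *good* if in addition $m(t)_*>C_0$. Then $U_t^+$ and $U_t^-$ are pieces, and we call the pair of their types the *colour* of $t$. There are finitely many colours.

Let $s<t$ be good. We claim that $\overline{E_t'}\subset E_s'$. Outside the small discs bounded by curves of the two levels, we have $E_s'=E_s$ and $E_t'=E_t$. Each maximal such disc is disjoint from $\Sigma_s\cup\Sigma_t$, so it behaves like the points just outside it. This proves the claim.

Put $R=\rho_f([m(t),m(s)])$, and let $\theta$ be the primitive of $\mathbf 1_{[s,t]}/\Phi$ with $\theta(s)=0$. Define $\phi$ to be $0$ outside $E_s'$, to be $R$ on $E_t'$, and to be $\theta\circ f$ elsewhere. Then $\phi$ is continuous, and
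$$0\le\phi\le R,\qquad\phi=0\text{ outside }U_s^+,\qquad\phi=R\text{ on }U_t^-,\qquad D(\phi)\le R.\tag{4.1}$$

### 4.2. A uniform bound on $\sigma_f$

**Proposition 4.1.** *There is a constant $c$ such that every subgroup of finite index in $\Gamma_0$ has property $\mathrm R(\kappa,c)$.*

*Proof.* We first show that if $s<t$ are good values of the same colour, then
$$R=\rho_f([m(t),m(s)])\le\frac{m(s)-m(t)}\kappa+C.\tag{4.2}$$

Suppose $U_t^+\not\subset U_s^-$. Then some cell meets both $\Sigma_s$ and $\Sigma_t$. Lift it to $\mathbf H$, choose a point in the lift, and let $r_0$ bound the diameters of the lifted cells without cusps. Lifts of hyperbolic curves are unbounded. So every circle about the chosen point with radius in $[r_0,r_0+1]$ meets both $\{\phi=0\}$ and $\{\phi=R\}$. Integrating $|\nabla\phi|$ over these circles gives $R^2\le C\,D(\phi)$, because the annulus maps to $X$ with bounded multiplicity. By (4.1), we get $R\le C$.

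Now suppose $U_t^+\subset U_s^-$, and let the colour be $(\tau^+,\tau^-)$. In this case there exists a piece of type $\tau^-$ containing a piece of type $\tau^+$. For each colour with this property, fix one such pair $Q^-\supset Q^+$, independently of $X$ and $f$.

Replace $U_t^-$ by $Q^-$, and then replace $Q^+$ by a new copy of $U_s^+$. The new copy contains a copy of $U_t^-$, so we can repeat the operation. After $n$ steps we have a covering $X_n$ consisting of $n$ consecutive blocks and a remainder of area $V$. Each block has area
$$v=\mu(U_s^+\setminus U_t^-)+\mu(Q^-\setminus Q^+)\le m(s)-m(t)+C.$$

Copies of $\phi/R$, shifted by integers and extended by constants, form a function $\phi_n$ on $X_n$. It rises from $j-1$ to $j$ on the $j$-th block, where its Dirichlet integral is at most $1/R$. As $n\to\infty$, the function $\cos(\pi\phi_n/n)$ has Dirichlet integral at most $(1+o(1))\pi^2/(2nR)$. Its squared $L^2$-distance to the constants is $(1+o(1))nv/2$. Since $X_n$ has area $nv+V$, the definition of $\kappa$ gives $\kappa\le v/R$. This proves (4.2).

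Let $I$ be any interval, and let $S$ be the set of points $m(t)\in I$ with $t$ good. If $S$ is non-empty, choose a colour whose points have infimum $x=\inf S$, and let $y$ be their supremum. Mark $[x,y]$, and repeat with $S\cap(y,\infty)$. No colour is used twice. So $S$ is covered by a bounded number of marked intervals with disjoint interiors. By continuity, each of them satisfies the bound in (4.2).

On the rest of $I$, the density of $\rho_f$ is at most $1/(4\kappa)$ wherever $x_*>C_0$. Finally, $\sigma_f\{x_*\le C_0\}\le2C_0/\ell_{\Gamma_0}^2$. Adding these bounds proves the proposition. ∎

### 4.3. Extremal subgroups

**Lemma 4.2.** *There is a constant $C_1$ such that every piece with at most $N$ boundary edges and area at least $C_1$ has a component $Q$ with the following properties.*

*(a) It contains the support of $\nu_z$ for some $z$ above $z_0$.*

*(b) The orbifold $\hat Q$ obtained by attaching a disc to each boundary circle has negative Euler characteristic.*

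*Proof.* Take a component $Q$ of area at least $C_1/N$. Gauss–Bonnet gives $2\pi\chi(\hat Q)\le-\mu(Q)+CN$, so (b) holds for large $C_1$.

Let $\Omega$ be the union of a fundamental polygon for $\Gamma_0$ and the closed disc of radius $r/2$ about a point of this polygon above $z_0$. The images in $X$ of the sets $\gamma\Omega$, for $\gamma\in\Gamma\backslash\Gamma_0$, are connected, have bounded area, and cover $X$. At most $CN$ of them meet $\partial Q$. For large $C_1$, one of them therefore lies in $Q$. ∎

We call the pieces in Lemma 4.2 *large*. For each type of large piece we fix one large representative, called a *model*, together with a covering that contains it.

**Lemma 4.3.** *For every sufficiently large $v$ there exist a covering $X$ of area at most $v+C$, disjoint models $U_0,U_1\subset X$, a number $R\ge v/\kappa-C$, and a function $\phi\colon X\to[0,R]$ such that*
$$\phi=0\text{ on }U_0,\qquad\phi=R\text{ on }U_1,\qquad D(\phi)\le R.$$

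*Proof.* Define $k>\kappa$ by $v/k=v/\kappa-1$. Some covering carries an admissible $f$ and an interval $I\subset(0,V)$ of length $v$ with $\sigma_f(I)\ge v/k$. Otherwise all coverings of area at least $v$ would have property $\mathrm R(k,v/k)$, and Lemma 2.4 would give $\kappa\ge k$.

Let $I'\subset I$ be a subinterval. Applying Proposition 4.1 to the components of $I\setminus I'$ gives
$$\rho_f(I')\ge|I'|/\kappa-2c-1.$$
Where $x_*>C_0$, the density of $\rho_f$ exceeds $1/(4\kappa)$ only at points $m(t)$ with $t$ good. So every subinterval of $I$ longer than a fixed constant contains such a point.

Choose good values $s<t$ such that $m(t)$ and $m(s)$ lie in $I$, at distance between $C_0+C_1$ and $C_0+C_1+C$ from its left and right ends. The function in (4.1) then has $R\ge v/\kappa-C$. The piece $U_t^-$ and the closure of the complement of $U_s^+$ are disjoint and large, and the region between them has area at most $v+2C_0$. Replace both pieces by their models, and extend $\phi$ by constants. ∎

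*Proof of Theorem 1.1.* The terms $E^\pm$ are bounded above $Y_0$, uniformly in $\Gamma$. Theorem 3.2(b) and Proposition 4.1 therefore give the lower bound on $A(\eta)$ and the upper bound on $B(\eta)$. For the opposite inequalities, we start from the data of Lemma 4.3. Choose $z$ and $w$ above $z_0$ with $\nu_z$ supported in $U_0$ and $\nu_w$ supported in $U_1$.

*The lower bound on $B(\eta)$.* Lemma 2.4 gives $\lambda_\Gamma^{-1}\le(v+C)^2/(\pi^2\kappa)$. So we can achieve $\lambda_\Gamma\ge\eta$ with $v=\pi\sqrt{\kappa/\eta}-C$. By (2.2) and (3.1),
$$2g(z,w)\ge R+g(z,z)+g(w,w)\ge\frac v\kappa-\frac{2v}{3\kappa}-C.$$
Hence
$$F_{\Gamma,\delta}(z,w)\ge g(z,w)\ge\frac\pi{6\sqrt{\kappa\eta}}-C.$$

*The upper bound on $A(\eta)$.* We attach a large expander to one end of $X$. Let $Q\subset U_0$ be as in Lemma 4.2, and let $X_1$ be the fixed covering containing the model $U_0$.

Since $\chi(\hat Q)<0$, some finite covering of $\hat Q$ has genus at least $2$. Cut it along two disjoint curves that avoid the attached discs and do not jointly separate. Glue copies of the result along a family of expanding Cayley graphs on two generators, such as those of $\mathrm{SL}_2(\mathbf F_p)$; see [12]. Removing the discs gives connected coverings $Q_n\to Q$ of degrees $d_n\to\infty$, trivial over $\partial Q$.

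Attach to $Q_n$ one copy $T$ of $X\setminus Q$ and $d_n-1$ copies of $X_1\setminus Q$. The result is a covering $X'=\Gamma'\backslash\mathbf H$. There are finitely many models, so by the gluing principle, $H=X'\setminus T$ satisfies a Poincaré inequality with a constant independent of $v$ and $n$.

Put $v_1=\mu(T)+1\le v+C$, and take $n$ so large that $\mu(X')\ge4v_1$. Let $f$ be bounded and admissible on $X'$ with median $0$. Let $t\ge0$ be least such that $\mu\{f>t\}\le v_1$, and write
$$f^+=f_1+f_2,\qquad f_1=(f-t)^+,\quad f_2=\min\{f^+,t\}.$$
Then $D(f^+)=D(f_1)+D(f_2)$, and Lemma 2.4 gives $\|f_1\|^2\le\Lambda(v_1)D(f_1)$.

The function $f_2$ vanishes on at least a quarter of $H$, so $\int_Hf_2^2\,d\mu\le C\,D(f_2)$. If $t>0$, then $f_2=t$ on a subset of $H$ of area at least $1$. Thus $t^2\le C\,D(f_2)$, and so $\|f_2\|^2\le Cv\,D(f_2)$. By the Cauchy–Schwarz inequality,
$$\|f^+\|^2\le(\Lambda(v_1)+Cv)\,D(f^+).$$
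The same argument applies to $-f$. Hence $\lambda_{\Gamma'}^{-1}\le4(v+C)^2/(\pi^2\kappa)$, and we can achieve $\lambda_{\Gamma'}\ge\eta$ with $v=\frac\pi2\sqrt{\kappa/\eta}-C$.

Extend $\phi$ from $T$ to $X'$ by zero, and regard $w$ as lying above $T$. The mean of $\phi$ tends to $0$ as $n\to\infty$. For large $n$, (2.1) therefore gives $-g(w,w)\ge R-1$ on $X'$. By the last part of Lemma 2.1,
$$F_{\Gamma',\delta}(w,w)\le-\frac v\kappa+C\le-\frac\pi{2\sqrt{\kappa\eta}}+C.\qquad∎$$

## 5. Arbitrary cofinite groups

In this section, constants depend at most on $\delta$ and $\epsilon$.

For small $\ell>0$, let $Z_\ell$ be the hyperbolic disc with elliptic points of orders $2$ and $3$ and geodesic boundary of length $\ell$. Its area is $\pi/3$. Let $Z_{\ell,n}$ be obtained by gluing pairs of pants with boundary lengths $1$ along the $n$-th member of a family of cubic expander graphs, with one extra pair of pants, of boundary lengths $1,1,\ell$, inserted in an edge.

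Let $Z$ be any of these surfaces. Its boundary has a half-collar with metric
$$\frac{\ell^2(ds^2+d\theta^2)}{\cos^2(\ell s)},\qquad0\le s\le S=\frac\pi{2\ell}-2,\quad\theta\in\mathbf R/\mathbf Z.$$
Let $Z'$ be the complement of the half-collar. As $\ell\to0$, the surface $Z_\ell'$ converges to the part of the modular surface below height $2$, and the truncated extra pair of pants also converges. Using the gluing principle, we see that the surfaces $Z'$ satisfy uniform Poincaré and trace inequalities.

**Lemma 5.1.** *Let $v=\mu(Z)$, let $\phi$ be a smooth function on $Z$, and let $\phi_0(s)$ be its mean over $\theta$. Then*
$$\|\phi-\bar\phi\|^2\le C\,D(\phi),\qquad(\bar\phi-\phi_0(0))^2\le\Bigl(\frac\pi{2\ell}-\frac2v\log\frac1\ell+C\Bigr)D(\phi).$$

*Proof.* The area of the half-collar up to $s$ is $a(s)=\ell\tan(\ell s)$. We have
$$a^2\le a'\le1,\qquad a(S)\le\tfrac12,\qquad\int_0^Sa\,ds=\log\frac1\ell+O(1).$$
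Let $\phi_1$ be the mean of $\phi$ on $Z'$. The Poincaré and trace inequalities give
$$|\phi_1-\phi_0(S)|^2\le C\int_{Z'}|\nabla\phi|^2d\mu.$$
Integrating by parts and using $a^2\le a'$, we get
$$\int_0^S(\phi_0-\phi_0(S))^2a'\,ds\le4\int_0^S\phi_0'^2\,ds.$$
Together with Wirtinger's inequality in $\theta$ and the Poincaré inequality on $Z'$, these estimates prove the first claim.

For the second, integration by parts gives
$$\bar\phi-\phi_0(0)=\int_0^S\Bigl(1-\frac av\Bigr)\phi_0'\,ds+\Bigl(1-\frac{a(S)}v\Bigr)(\phi_1-\phi_0(S)).$$
The two terms are controlled by the Dirichlet integrals over disjoint regions. By the Cauchy–Schwarz inequality, the square of the left-hand side is at most $\bigl(\int_0^S(1-a/v)^2ds+C\bigr)D(\phi)$. Expanding the square gives the claim. ∎

*Proof of Theorem 1.2.* A packing argument bounds $M(z)$, $M^*(z)$, $M(w)$ and the number of elements counted in Lemma 2.1 in terms of $\epsilon$ and $\delta$. So $E^\pm\le C$, and Theorem 3.2(a) gives the lower bound on $A^*(\eta)$ and the upper bound on $B^*(\eta)$.

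For the opposite inequalities, glue two of the above surfaces, of areas $v_1$ and $v_2$, along their boundaries. Put $p=v_1v_2/(v_1+v_2)$, and assume $v_1=\pi/3$. If $\phi$ has means $\bar\phi_1$ and $\bar\phi_2$ on the two halves, the first inequality of Lemma 5.1 gives
$$\|\phi-\bar\phi\|^2\le p(\bar\phi_1-\bar\phi_2)^2+C\,D(\phi).$$
Since $p(v_1^{-1}+v_2^{-1})=1$, the second inequality now gives
$$\lambda_\Gamma^{-1}\le\frac{p\pi}\ell-2\log\frac1\ell+C.\tag{5.1}$$

Let $w$ lie on the circle $s=S$ in $Z_\ell$. The injectivity radius at $w$ is bounded below by an absolute constant. The support of $\nu_w$ does not meet the part $s<S-C$ of the half-collar. Let $\phi$ be linear with slope $1$ along the central part of the full collar, of length $R=\pi/\ell-C$ in the coordinate $s$. Extend it by $R$ on the side of $w$ and by $0$ on the other side. Then $D(\phi)=R$.

First glue $Z_\ell$ to $Z_{\ell,n}$. Here $p\le\pi/3$, so for small $\eta$, (5.1) gives $\lambda_\Gamma\ge\eta$ with $\pi/\ell=\Theta(\eta)-C$. As $n\to\infty$ we have $\bar\phi\to0$. For large $n$, (2.1) and Lemma 2.1 therefore give
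$$F_{\Gamma,\delta}(w,w)\le-\Theta(\eta)+C.$$

Next take the double of $Z_\ell$, and let $z$ be the mirror image of $w$. Now $p=\pi/6$, so (5.1) gives $\lambda_\Gamma\ge\eta$ with $\pi/\ell=2\Theta(\eta)-C$. By (2.2),
$$2g(z,w)-g(z,z)-g(w,w)\ge R.$$
The function $f=-\int\mathrm{gr}_\Gamma(\cdot,\tau)\,d(\nu_z+\nu_w)(\tau)$ is invariant under the reflection, so it has mean zero on each half. By Lemma 5.1,
$$D(f)=2\int f\,d\nu_w\le C\|f\|\le C\sqrt{D(f)}.$$
It follows that
$$2g(z,w)+g(z,z)+g(w,w)=-D(f)\ge-C.$$
Adding the two inequalities for $g$, we obtain
$$F_{\Gamma,\delta}(z,w)\ge g(z,w)\ge R/4-C\ge\tfrac12\Theta(\eta)-C.\qquad∎$$

## Appendix: Bounds for measures on an interval

**Lemma A.1.** *Let $0<\eta\le1/4$, and let $\sigma$ be a measure on $(0,V)$ such that $\eta\int K^2d\sigma\le\int K'^2dx$ for all Lipschitz functions $K$ with $K(0)=K(V)=0$.*

*(a) If $\sigma$ has density at most $(\pi/3-x_*)^{-2}$ on $\{x_*<\pi/3\}$, then*
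$$J^-(\sigma)\le\Theta(\eta),\qquad J^+(\sigma)\le\tfrac12\Theta(\eta).$$

*(b) If $\sigma(I)\le|I|/k+c$ for all intervals $I$, then*
$$J^-(\sigma)\le\min\Bigl\{\frac\pi{2\sqrt{k\eta}},\frac V{3k}\Bigr\}+c,\qquad J^+(\sigma)\le\frac\pi{6\sqrt{k\eta}}+\frac c2.$$

*Proof.* Let $\psi\colon[0,\infty)\to[0,1]$ be Lipschitz with $\psi(0)=0$. With $l(x)=1-x/V$, we have
$$((l\psi)')^2=l^2\psi'^2+(ll'\psi^2)'.$$
Taking $K=l\psi$ and $K=\frac12\psi(x_*)$ in the hypothesis therefore gives
$$J^-(\sigma)\le\frac1\eta\int_0^\infty\psi'^2dx+\int(1-\psi^2)\,d\sigma,\tag{A.1}$$
$$J^+(\sigma)\le\frac1{2\eta}\int_0^\infty\psi'^2dx+\int\Bigl(\frac xV\Bigl(1-\frac xV\Bigr)-\frac{\psi(x_*)^2}4\Bigr)^+d\sigma.\tag{A.2}$$

(a) Put $p=\pi/3$, $p'=p/(1+\eta)$ and $\psi(x)=\min\{x/p',1\}$. On $(0,p')$, the density of $\sigma$ is at most $(p-x)^{-2}$, and $1-\psi^2\le1-x^2/p^2$. So (A.1) bounds $J^-(\sigma)$ by
$$\frac1{\eta p'}+\frac1{p^2}\int_0^{p'}\frac{p+x}{p-x}\,dx=\frac1p\Bigl(\frac1\eta+2\log\frac{1+\eta}\eta+\frac\eta{1+\eta}\Bigr)\le\Theta(\eta).$$
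The last integrand in (A.2) is at most $\frac14(1-\psi(x_*)^2)$. Hence $J^+(\sigma)$ is at most half of the same quantity.

(b) Let $\chi\ge0$ be continuous on $(0,V)$, and let $\mathrm{Var}\,\chi$ be the total variation of its extension by zero. Applying the hypothesis to the components of the sets $\{\chi>t\}$ and integrating over $t$ gives
$$\int\chi\,d\sigma\le\frac1k\int\chi\,dx+\frac c2\,\mathrm{Var}\,\chi.\tag{A.3}$$
In particular, $J^-(\sigma)\le V/(3k)+c$ and $J^+(\sigma)\le V/(6k)+c/4$.

Put $\xi=\sqrt{\eta/k}$ and $\psi(x)=\sin\min\{\xi x,\pi/2\}$. By (A.1) and (A.3),
$$J^-(\sigma)\le\frac{\pi\xi}{4\eta}+\frac\pi{4k\xi}+c=\frac\pi{2\sqrt{k\eta}}+c.$$

If $V\le\pi/\xi$, the bound on $J^+(\sigma)$ is already proved. Otherwise, the last integrand in (A.2) is at most $e(\xi x_*)$, where
$$e(y)=\frac y\pi\Bigl(1-\frac y\pi\Bigr)-\frac{\sin^2y}4\quad(0\le y\le\pi/2),\qquad e(y)=0\quad(y\ge\pi/2).$$
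This function is non-negative, because $4e(\pi/2-y)=\sin^2y-4y^2/\pi^2$ for $0\le y\le\pi/2$. Its integral is $\pi/48$. Its variation is at most $1/2$, since it is the difference of two functions that increase from $0$ to $1/4$. Now (A.2) and (A.3) give
$$J^+(\sigma)\le\frac{\pi\xi}{8\eta}+\frac\pi{24k\xi}+\frac c2=\frac\pi{6\sqrt{k\eta}}+\frac c2.\qquad∎$$
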